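\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{comment}[theorem]{Comment}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Smap{\mathcal S}
\def\Conv{\mathcal C}
\def\E{\mathcal E}
\def\Nb{\mathcal N}
\def\Lb{\mathcal L}
\def\A{\mathcal A}
\def\Oc{\mathcal O}
\def\D{\mathcal D}
\def\la{\lambda}
\def\Id{\mathrm{Id}}
\def\Pic{\mathrm{Pic}}
\def\dv{\operatorname{div}}

\title[Integrability of twisted and convex pentagram spirals]{On the integrability of the shift map on twisted and convex pentagram spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the shift map on pentagram spirals of any type $(N,k)$ is completely integrable. For twisted spirals we construct a Lax representation and linearize the map on the Jacobian of the spectral curve. For closed convex spirals we show that this curve always has the largest possible number of real components. We deduce that every level set of the invariants, including the singular ones, is a union of at most four tori, on which the map acts by translations. This proves a conjecture of Schwartz and shows that every orbit is quasi-periodic. The argument includes the case $k=0$, where it extends the quasi-periodicity of the pentagram map from almost every convex polygon to every convex polygon.
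\end{abstract}
\maketitle

\section{Introduction}

The pentagram map $T$ replaces a polygon in the projective plane by the polygon cut out by its shortest diagonals \cite{S1}. Ovsienko, Schwartz and Tabachnikov \cite{OST1} proved that it is completely integrable on twisted polygons, those that close up only after a projective transformation. Closed polygons were treated in \cite{OST2} and by Soloviev \cite{So}, who linearized the map on a Jacobian (see also \cite{W}). It follows from these papers that \emph{almost every} convex polygon moves quasi-periodically on a finite union of tori. They do not describe the singular level sets, where an integrable system may have orbits that are not quasi-periodic.

A pentagram spiral is a bi-infinite polygon that some power of $T$ carries to itself. Schwartz \cite{S2} introduced these spirals and showed that the convex ones of type $(N,k)$ form a cell $\Conv(N,k)$ of dimension $2N+k-8$. He proved that the shift map $\Smap$, which moves the labels one vertex inwards, has precompact orbits on this cell, and he conjectured that it is completely integrable. Mar\'i Beffa \cite{MB} found a Lax representation and an invariant spectral curve for twisted spirals of type $(N,1)$ with $N\not\equiv1\pmod 3$. Her paper does not treat other types, the independence of the invariants, the motion on their level sets, or closed spirals. More recently, Izosimov and Pylyavskyy \cite{IP} attached bipartite graphs on a torus to spirals of type $(N,1)$, relating them to the systems of \cite{GK}, and derived incidence theorems. As far as we know, Schwartz's conjecture has remained open.

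In this paper we treat all types, both twisted and convex. Let
\[
g=\left\lceil \tfrac N2\right\rceil+\left\lceil \tfrac{N+k}2\right\rceil-5 .
\]
In section 3 we construct a Lax representation for every $(N,k)$ (theorem \ref{lax}). In section 4 we prove that its $2N+k-g-3$ invariants are independent on the $(2N+k)$-dimensional space of twisted spirals, and that $\Smap$ is a translation on Jacobians of dimension $g+3$ (theorem \ref{twisted}).

Section 5 contains the main result, theorem \ref{main}: \emph{every level set of the invariants in $\Conv(N,k)$ is a union of at most four tori of dimension at most $g$, generically equal to $g$, and $\Smap^2$ is a translation on each of them.} The same holds for $T$ on convex polygons, which are the case $k=0$. Thus we obtain integrability in the sense in which \cite{OST2,So} prove it for closed polygons, but with no exceptional orbits. We do not construct a Poisson structure.

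The proof rests on two properties of the Lax matrix of a convex spiral. For positive values of the spectral parameter, this matrix or its inverse preserves a convex cone, which singles out one eigenvector. On the quotient by that eigenvector the matrix has a rotation number, whose limits we compute. The variation of the rotation number forces as many ovals and singular points on the spectral curve as its arithmetic genus allows, so there is no room for any other singularity. The longer verifications are in the appendix.

Several of our tools are borrowed. The description of an orbit of $T$ as a map on $\Z^2$ is a case of the $Y$-meshes of \cite{GP}, and the spectral parameter comes from scaling, as in \cite{OST1,So,MB}. The passage from difference operators to line bundles is that of \cite{vMM,So}. Glick \cite{Gl} located the limit point of a convex polygon by means of an operator that preserves the polygon, and Aboud and Izosimov \cite{AI} identified it with a derivative of the monodromy; lemma \ref{cone} extends this idea to spirals and to all positive values of the parameter. Convexity was used to constrain spectral curves in \cite{Iz}. Counting gaps with a rotation number is classical for Schr\"odinger operators \cite{JM}, and divisors with one point on each oval are familiar from real finite-gap theory \cite{DN}.

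\section{Background}

\subsection{Spirals and their seeds}
Throughout, $N\ge4$, $0\le k<N$ and $(N,k)\ne(4,0)$. We write $x=(i,t)$ for a point of $\Z^2$ and set
\[
s=(1,0),\qquad s'=(2,-1),\qquad \omega=(N-k)s+ks'=(N+k,-k).
\]

\begin{definition}\label{def}
A \emph{twisted spiral of type $(N,k)$} consists of points $p_x\in\C\mathbb P^2$, $x\in\Z^2$, and a monodromy $M\in\mathrm{SL}(3,\C)$ such that, for all $x$,
\begin{enumerate}
\item $p_{i,t},\ p_{i,t+1},\ p_{i+1,t+1},\ p_{i+2,t}$ are distinct and collinear;
\item $p_x,\ p_{x+s},\ p_{x+2s}$ are not collinear;
\item $p_{x+\omega}=Mp_x$.
\end{enumerate}
It is \emph{closed} if $M=\Id$. Spirals are considered up to projective equivalence.
\end{definition}

Row $t+1$ is the pentagram image of row $t$. The shift map $\Smap$ replaces $p_x$ by $p_{x+s}$, and $T$ replaces $p_{i,t}$ by $p_{i,t+1}$. For $k=0$ the rows are twisted $N$-gons. For $k=1$, condition (3) reads $p_{i+N+1,0}=Mp_{i,1}$, as in \cite{MB}.

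Define a path by $x_0=(0,0)$, $x_{j+N}=x_j+\omega$ and
\[
x_{j+1}=x_j+s\quad(0\le j<N-k),\qquad x_{j+1}=x_j+s'\quad(N-k\le j<N).
\]
The \emph{seed} is the polygon $p_{x_0},\dots,p_{x_N}$, together with the points $p_{x_j+s}$ on its last $k$ sides, which we call \emph{marked}. The spiral is recovered from its seed and $M$ by repeatedly intersecting lines \cite[\S3]{S2}. Seeds with monodromy, up to equivalence, form an irreducible variety of dimension $2N+k$.

Choose lifts $V_x\in\C^3$ with $V_{x+\omega}=MV_x$. Then
\begin{equation}\label{abcd}
V_{i,t+1}=a_xV_{i,t}+b_xV_{i+2,t},\qquad V_{i+1,t+1}=c_xV_{i,t}+d_xV_{i+2,t}.
\end{equation}
The numbers $a_x,b_x,c_x,d_x$ and $\Delta_x=a_xd_x-b_xc_x$ are nonzero and $\omega$-periodic.

\subsection{Convex spirals}
A real closed seed is \emph{convex} if its polygon is strictly convex in $\R\mathbb P^2$ and the marked points are interior to their sides. Let $\Conv(N,k)$ be the space of projective classes of convex seeds. We use the following facts from \cite[Theorem 1.1 and \S3]{S2}. The space $\Conv(N,k)$ is a cell of dimension $2N+k-8$. For $k\ge1$, every convex seed generates a spiral, the seeds of all its shifts $\Smap^m$, $m\in\Z$, are convex, and their polygons are nested. For $k=0$ the same is true, and well known, with $T$ in place of $\Smap$. We call these spirals \emph{convex}.

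\begin{lemma}\label{positive}
A convex spiral has an $\omega$-periodic lift such that the vectors $V_{x_j}$ generate a convex cone $K$ over the seed polygon, and all the numbers $a_x,b_x,c_x,d_x,\Delta_x$ and $\det(V_x,V_{x+s},V_{x+2s})$ are positive.
\end{lemma}

\begin{proof}
Lift the nested polygons to nested cones. If $k\ge1$, every $x$ is, modulo $\omega$, the initial vertex of a marked side of one of the seeds. Hence $V_{x+s}$ is a positive combination of $V_x$ and $V_{x+s'}$, and for a suitable orientation $\det(V_x,V_{x+s'},V_{x+s+s'})>0$. For $k=0$ both facts follow from the position of the short diagonals of a convex polygon.

Applying the first fact at $x$ and at $x+s$, we see that $\det(V_x,V_{x+s},V_{x+2s})$ and $\det(V_{x+2s},V_{x+s'},V_{x+s+s'})$ are positive multiples of this determinant. Thus $\det(V_{i,t+1},V_{i,t},V_{i+1,t})>0$ for all $i,t$. Substituting the two expressions for $V_{i,t+1}$ given by (\ref{abcd}) shows that all $b_x$ and $c_x$ are positive. Finally, $V_{i+1,t+1}=\kappa V_{i,t+1}+\kappa'V_{i+2,t}$ with $\kappa,\kappa'>0$, so $a=c/\kappa$, $d=\kappa b+\kappa'$ and $\Delta=a\kappa'$ are positive.
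\end{proof}

\section{A Lax representation for spirals of any type}

\subsection{The Lax pair}
Let $\E$ be the $\C[\la^{\pm1}]$-module with generators $e_x$, $x\in\Z^2$, and relations
\begin{equation}\label{rel}
e_{i,t+1}=\la a_xe_{i,t}+b_xe_{i+2,t},\qquad e_{i+1,t+1}=\la c_xe_{i,t}+d_xe_{i+2,t}.
\end{equation}
They are equivalent to
\begin{equation}\label{inv}
\la\Delta_xe_{i,t}=d_xe_{i,t+1}-b_xe_{i+1,t+1},\qquad \Delta_xe_{i+2,t}=a_xe_{i+1,t+1}-c_xe_{i,t+1}.
\end{equation}
The rule $e_x\mapsto e_{x+\omega}$ defines an automorphism $Z$ of $\E$. Let $\ell_y$ be the covector that vanishes on $V_y$ and $V_{y+s}$ and equals $1$ on $V_{y+2s}$.

\begin{lemma}\label{frames}
For each $x$ the module $\E$ is free with basis $e_x,e_{x+s},e_{x+2s}$. Let $\Phi_x:\E\to\C[\la^{\pm1}]^3$ send this basis to $V_x,V_{x+s},V_{x+2s}$. If $y=x+s$ or $y=x+s'$, then
\begin{equation}\label{H}
H_{x,y}(\la):=\Phi_x\Phi_y^{-1}=\Id+(1-\la)\,U\otimes\ell_y .
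\end{equation}
Here, with coefficients evaluated at $x+s'$,
\[
\begin{array}{llll}
U=(\Delta/b)V_{x+s'},&\ell_y(U)=-1,&\det H_{x,y}=\la&\text{if }y=x+s,\\[2pt]
U=(a/b)V_{x+s'},&\ell_y(U)=0,&\det H_{x,y}=1&\text{if }y=x+s'.
\end{array}
\]
\end{lemma}

\begin{proof}
Consider the relations between rows $t$ and $t+1$. Eliminating row $t+1$ by (\ref{rel}) leaves exactly the relations
\begin{equation}\label{row}
b_{x+s}e_{x+3s}-d_xe_{x+2s}=\la\,(c_xe_x-a_{x+s}e_{x+s})
\end{equation}
on row $t$. They define a free module $\E_t$ in which any three consecutive generators form a basis. Eliminating row $t$ by (\ref{inv}) leaves exactly the relations
\[
\Delta_{x+2s}^{-1}(d_{x+2s}e_{i+2,t+1}-b_{x+2s}e_{i+3,t+1})=\la\Delta_x^{-1}(a_xe_{i+1,t+1}-c_xe_{i,t+1}).
\]
At $\la=1$, this and the corresponding relation (\ref{row}) on row $t+1$ are linear relations among the same four vectors, which span $\C^3$. So they are proportional. Since $\la$ multiplies the same two terms in both, they are proportional for all $\la$. Therefore (\ref{rel}) is an isomorphism $\E_t\cong\E_{t+1}$, and $\E\cong\E_t$ for every $t$.

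The second relation in (\ref{inv}) does not contain $\la$, so $\Phi_x$ also sends $e_{x+s'}$ and $e_{x+s+s'}$ to $V_{x+s'}$ and $V_{x+s+s'}$. Hence $H_{x,y}$ fixes $V_y$ and $V_{y+s}$. Its value on $V_{y+2s}$ is read from the relations based at $x+s'$, namely
\[
b\,e_{x+3s}=d\,e_{x+2s}-\la\Delta\, e_{x+s'},\qquad b\,e_{x+s'+2s}=e_{x+2s}-\la a\,e_{x+s'}.
\]
These also give the values of $\ell_y(U)$.
\end{proof}

To control the monodromy at $\la=0$ and $\la=\infty$, let $\Lambda_x$ be the $\C[[\la]]$-span of $e_x,e_{x+s},e_{x+2s}$, and let $\Lambda^\infty_x$ be the $\C[[\la^{-1}]]$-span of $e_x,e_{x-s},e_{x-2s}$. The next lemma is proved in the appendix.

\begin{lemma}\label{ends}
There is a $Z$-invariant splitting $\E\otimes\C((\la))=F\oplus F'$, with $\dim F=1$, and there are lattices $\Lambda^F\subset F$ and $\Lambda'_m\subset F'$, $m\in\Z$, such that
\[
\Lambda_{i,t}=\Lambda^F\oplus\Lambda'_{i+2t},\quad \Lambda'_{m+2}=\la\Lambda'_m,\quad Z\Lambda^F=\Lambda^F,\quad Z\Lambda'_m=\Lambda'_{m+N-k}.
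\]
The lattice $\Lambda'_{m+1}$ has codimension one in $\Lambda'_m$, and $e_{i,t}$ generates the quotient when $m=i+2t$.

The same holds at infinity, with $\la,\ Z,\ e_x,\ \Lambda_x,\ i+2t,\ N-k$ replaced by $\la^{-1},\ \la^{-k}Z^{-1},\ \la^{-t}e_x,\ \la^{-t}\Lambda_x^\infty,\ t-i,\ N+2k$.
\end{lemma}

Write $M_x(\la)=\Phi_xZ\Phi_x^{-1}$ and $H_j=H_{x_{j-1},x_j}$.

\begin{theorem}\label{lax}
The shift map has the Lax representation
\[
M_{x+s}(\la)=H_{x,x+s}(\la)^{-1}M_x(\la)H_{x,x+s}(\la),\qquad M_0(\la)=H_1(\la)\cdots H_N(\la)\,M .
\]
The polynomial $P=\det(z-M_x(\la))$ is a projective invariant of the spiral, preserved by $\Smap$ and $T$. It has the form
\begin{equation}\label{P}
\begin{gathered}
P=z^3-I(\la)z^2+J(\la)z-\la^{N-k},\\
I=\sum_{0\le m\le N/2}I_m\la^m,\qquad J=\sum_{(N-k)/2\le m\le N}J_m\la^m,\qquad I_0J_N\ne0 .
\end{gathered}
\end{equation}
If $k\ge1$, every polynomial of this form is irreducible.
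\end{theorem}

\begin{proof}
The two formulas follow from (\ref{H}) and $\Phi_{x_N}Z=M\Phi_0$. The polynomial $P$ is the characteristic polynomial of $Z$, so it does not depend on $x$. A change of lifts only rescales the $e_x$. By lemma \ref{frames}, $\det Z=\la^{N-k}$. By lemma \ref{ends}, the three roots have the exact orders of magnitude
\begin{equation}\label{orders}
1,\ \la^{(N-k)/2},\ \la^{(N-k)/2}\quad\text{at }0,\qquad\quad \la^{-k},\ \la^{N/2},\ \la^{N/2}\quad\text{at }\infty,
\end{equation}
and this is equivalent to (\ref{P}). A reducible $P$ has a root in $\C[\la]$ that divides $\la^{N-k}$, hence a monomial root. A monomial has the same exponent at $0$ and at $\infty$, which by (\ref{orders}) requires $k=0$.
\end{proof}

\subsection{The spectral curve}
Let $P$ be irreducible and of the form (\ref{P}). Let $\Gamma$ be the compact Riemann surface of $P=0$, and let $\gamma$ be its genus. The function $\la$ has degree $3$, and we write
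\[
\la^*(0)=Q+R_0+R_1,\qquad \la^*(\infty)=Q'+S_0+S_1,
\]
where $Q$ and $Q'$ correspond to the first root in each list (\ref{orders}). The points $R_0,R_1$ may coincide, and do so if $N-k$ is odd. The same goes for $S_0,S_1$ and $N$. We have
\begin{equation}\label{divz}
\dv z=\tfrac{N-k}2(R_0+R_1)-\tfrac N2(S_0+S_1)+kQ'.
\end{equation}

For $q\in\C\mathbb P^1$, let $\Oc_q$ be the ring of formal power series at $q$, and let $\tilde\A_q$ be the product of the completed local rings of $\Gamma$ above $q$. Define subrings $\A_q\subset\tilde\A_q$ by
\[
\A_q=\Oc_q[z]\quad(q\in\C^*),\qquad \A_q=\Oc_q\times\Oc_q[w]\quad(q=0,\infty).
\]
In the second case the first factor belongs to $Q$ or $Q'$, and $w=\la^{-\lfloor (N-k)/2\rfloor}z$ at $0$, while $w=\la^{\lfloor N/2\rfloor}z^{-1}$ at $\infty$. Put $\delta_q=\dim\tilde\A_q/\A_q$.

\begin{lemma}\label{genus}
We have $\gamma+\sum_q\delta_q=g+3$.
\end{lemma}

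\begin{proof}
The discriminant of $\A_q$ over $\Oc_q$ vanishes to order $n_q=r_q+2\delta_q$, where $r_q$ is the total ramification above $q$. By (\ref{orders}), the discriminant of $P$ has order $n_q$ at $q\in\C^*$, order $n_0+2\lfloor (N-k)/2\rfloor$ at $0$, and order $n_\infty+2\lfloor N/2\rfloor-4N$ at $\infty$. These orders add up to zero, so $\sum n_q=2g+10$. The Riemann--Hurwitz formula gives $\sum r_q=2\gamma+4$.
\end{proof}

\section{The moduli space of twisted spirals and the shift map}

Consider a spiral with irreducible $P$, and let $z$ act on $\E$ as $Z$. Then $\E\otimes\C(\la)$ is a one-dimensional vector space over the function field of $\Gamma$. The modules $\E\otimes\Oc_q$ for $q\in\C^*$, and the lattices $\Lambda_x$ and $\Lambda_x^\infty$, are stable under the corresponding $\A_q$; for the lattices this follows from lemma \ref{ends}. We call the spiral \emph{normal} if they are all stable under $\tilde\A_q$. This is automatic when all $\delta_q$ vanish.

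For a normal spiral, $\E$, $\Lambda_x$ and $\Lambda_x^\infty$ glue to a line bundle $\Nb_x$ on $\Gamma$, of which $e_x$ is a section. We write $\Nb=\Nb_0$. The quotient $\Lambda'_m/\Lambda'_{m+1}$ is supported at a point $R_m$, and $R_m+R_{m+1}=\la^*(0)-Q$ because $\Lambda'_{m+2}=\la\Lambda'_m$. In the same way we get a $2$-periodic sequence $S_m$ above $\infty$. Thus the spiral selects an ordering of $R_0,R_1$ and an ordering of $S_0,S_1$, which we call a \emph{marking}. There are at most four markings.

Given a marking, define divisors by $R(0)=0$ and $R(m+1)=R(m)+R_m$ for $m\in\Z$, and define $S(m)$ likewise. Lemma \ref{ends} says that
\begin{equation}\label{Ex}
\Nb_x=\Nb(-E_x),\qquad E_{i,t}=R(i+2t)+S(-i-t)-tQ' .
\end{equation}
We call a class $\Nb\in\Pic^\gamma(\Gamma)$ \emph{regular} if $H^0(\Nb(-E_x-Q'))=0$ for all $x\in\Z^2$.

\begin{proposition}\label{bijection}
Let $P$ be irreducible and of the form (\ref{P}). The construction above is a bijection from the normal spirals with polynomial $P$ to the pairs consisting of a marking and a regular class $\Nb\in\Pic^\gamma(\Gamma)$. In the inverse direction, $p_x$ is the image of $H^0(\Nb(-E_x))$ in the fiber of $\la_*\Nb$ at $\la=1$, and $M$ is multiplication by $z$ on that fiber.
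\end{proposition}

The proof is in the appendix. Moving the origin of $\Z^2$ to $y=(i,t)$ replaces $\Nb$ by $\Nb(-E_y)$. It exchanges $R_0,R_1$ if $i$ is odd, and it exchanges $S_0,S_1$ if $i+t$ is odd. In particular $\Smap^2$ and $T^2$ preserve the marking. Since $\dv\la=Q+R(2)-Q'-S(2)$, we have
\begin{equation}\label{translation}
\Smap:\ \Nb\mapsto\Nb(S_1-R_0),\qquad \Smap^2:\ \Nb\mapsto\Nb(Q-Q').
\end{equation}

\begin{theorem}\label{twisted}
Let $k\ge1$. The $2N+k-g-3$ coefficients of $I$ and $J$ are algebraically independent invariants of the shift map on twisted spirals. For generic $P$, the curve $\Gamma$ has genus $g+3$. The spirals with polynomial $P$ and a given marking are then parametrized by the complement in $\Pic^{g+3}(\Gamma)$ of countably many translates of the theta divisor, and the shift map acts by the translations (\ref{translation}).
\end{theorem}

\begin{proof}
Varying $I_0$ changes $z^{-2}P$ by a constant, so the generic curve $P=0$ is smooth in $(\C^*)^2$. Hence $\delta_q=0$ for $q\in\C^*$. If $N-k$ is odd, $w$ is a local parameter at $R_0$. If $N-k$ is even, the values of $w$ above $0$ are the roots of $I_0w^2-J_{(N-k)/2}w+1$, and these are generically distinct. So $\delta_0=0$. The same argument, with $J_Nw^2-I_{N/2}w+1$, gives $\delta_\infty=0$.

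Thus $\gamma=g+3$ and all spirals with polynomial $P$ are normal. Proposition \ref{bijection} applies. Countably many translates of the theta divisor do not cover $\Pic^\gamma(\Gamma)$, so every generic $P$ occurs. The coefficients are rational functions on the irreducible variety of seeds, and are therefore independent.
\end{proof}

\section{The shift map on convex spirals}

In this section the spiral is convex and is lifted as in lemma \ref{positive}. We put $A_j=V_{x_j}$ and $\ell_j=\ell_{x_j}$, so that $K=\{v:\ell_j(v)\ge0\text{ for all }j\}$. We write $H_j=\Id+(1-\la)U_j\otimes\ell_j$. Since $M=\Id$, there is a polynomial matrix $G$ with
\[
M_0(\la)=\Id+(1-\la)G(\la),\qquad G(1)=\sum_{j=1}^NU_j\otimes\ell_j .
\]

\subsection{An invariant cone}
We use the following form of the Perron--Frobenius theorem \cite{BP}. Suppose that a linear map preserves $K$ and that one of its powers maps $K\setminus0$ into the interior of $K$. Then its spectral radius is an algebraically simple eigenvalue, larger in modulus than all the others. The corresponding eigenvector is interior to $K$ and is, up to scale, the only eigenvector in $K$.

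\begin{lemma}\label{cone}
For every $\la>0$, the matrix $G(\la)$ has a simple real eigenvalue whose eigenvector $v(\la)$ is interior to $K$ and depends analytically on $\la$. It is the dominant eigenvector of $M_0(\la)$ for $\la<1$, and of $M_0(\la)^{-1}$ for $\la>1$. Moreover, $(H_1\cdots H_j)^{-1}v(\la)$ is interior to $K$ for $0\le j\le N$.
\end{lemma}

\begin{proof}
The vector $U_j$ is a positive multiple of $V_{x_{j-1}+s'}$. Hence $\ell_{j-1}(U_j)=0$ and $U_j$ is not proportional to $A_{j-1}$.

We first show that $H_j(0)$ preserves $K$. If $x_j=x_{j-1}+s'$, this is clear because $U_j\in K$. Let $x_j=x_{j-1}+s$ and put $y=x_{j-1}+s'$. If $x_{j+1}=x_j+s$, then $V_y$ lies in the span of $V_{x_{j+1}}$ and $V_{x_{j+1}+s}$, so $\ell_{j+1}(U_j)=0$. Otherwise $x_{j+1}=y+s$, and $\ell_{j+1}(U_j)>0$ because $\det(V_{y+s},V_{y+2s},V_y)>0$. In both cases, for $v\in K$ the vector $v'=v+\ell_j(v)U_j$ satisfies $\ell_j(v')=0$ and $\ell_{j\pm1}(v')\ge0$. So $v'$ lies in the face spanned by $A_j$ and $A_{j+1}$.

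Let $L=\Id+\sum_jH_j(0)=G(1)+(N+1)\Id$. The smallest face of $K$ containing $Lv$ contains $v$ and all the $H_j(0)v$. If $v=A_m$, then $H_{m+1}(0)v$ is not proportional to $v$, because $U_{m+1}$ is not. If $v$ is interior to the face $\ell_m=0$, then
\[
\ell_m(H_{m+2}(0)v)=\ell_{m+2}(v)\,\ell_m(U_{m+2})\ne0,
\]
because $U_{m+2}$ lies in the plane $\ell_{m+1}=0$ and is not proportional to $A_{m+1}$. Therefore $L^2$ maps $K\setminus0$ into the interior, and the Perron--Frobenius theorem gives $v(1)$.

For $0<\la<1$ we have $H_j(\la)=\la\,\Id+(1-\la)H_j(0)$. For $\la>1$, the inverse $H_j(\la)^{-1}$ is either $H_j(1/\la)$, or $\Id+(\la-1)U_j\otimes\ell_j$ with $U_j\in K$. In each case the matrix is the sum of a positive multiple of $\Id+H_j(0)$ and a map that preserves $K$. Multiplying, we see that $M_0(\la)$ for $\la<1$, and $M_0(\la)^{-1}$ for $\la>1$, is the sum of a positive multiple of $L$ and a map that preserves $K$. The Perron--Frobenius theorem gives $v(\la)$.

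Near $\la=1$ the simple eigenvector $v(1)$ continues analytically to an eigenvector of $G(\la)$ inside $K$, and by uniqueness this is $v(\la)$. For the last claim, note that $H_1^{-1},\dots,H_j^{-1}$ preserve $K$ when $\la\ge1$. When $\la\le1$, the vector in question is a positive multiple of $H_{j+1}\cdots H_Nv(\la)$.
\end{proof}

\subsection{The real spectral curve}
For $\la>0$, consider the plane $\R^3/\R v(\la)$, oriented by $[u,u']=\det(u,u',v(\la))$. Let $\bar M$ and $\bar G$ be the maps induced on it by $M_0(\la)$ and $G(\la)$, and let $W_x$ be the image of $\Phi_0e_x$. By lemma \ref{cone}, for $0\le j<N$,
\[
[W_{x_j},W_{x_{j+1}}]=\det(H_1\cdots H_j)\,\det\big(A_j,A_{j+1},(H_1\cdots H_j)^{-1}v\big)>0 .
\]
So, in positively oriented linear coordinates, the angle from $W_{x_j}$ to $W_{x_{j+1}}$ lies in $(0,\pi)$. Let $\Theta$ be the sum of these $N$ angles.

The map $\bar M$ preserves orientation and sends $W_0$ to $W_{x_N}$. Lift its action on the circle of rays to the homeomorphism $f$ of $\R$ with $f(\arg W_0)=\arg W_0+\Theta$, and let
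\[
\rho(\la)=\lim_{m\to\infty}f^m(0)/m
\]
be its rotation number. It is independent of the coordinates and continuous in $\la$. At $\la=1$ we have $\bar M=\Id$, and the seed polygon winds once around $v(1)$, so $\rho(1)=2\pi$. The limits of $\rho$ are computed in the appendix.

\begin{lemma}\label{rotation}
We have $\rho(\la)\to(N+k)\pi/2$ as $\la\to0$, and $\rho(\la)\to N\pi/2$ as $\la\to\infty$.
\end{lemma}

\begin{theorem}\label{Mcurve}
For every convex spiral, $P$ is irreducible and the spiral is normal. The curve $\Gamma$ has genus $h\le g$, and its real part has $h+1$ components. Exactly $h$ of them, $O_1,\dots,O_h$, lie over compact subsets of $0<\la<\infty$. The divisor of the section $e_0$ of $\Nb$ consists of one point on each $O_j$.
\end{theorem}

\begin{proof}
\emph{Step 1: alternating signs.} Suppose that $\rho(\la)=(m+\frac14)\pi$ with $m\in\Z$. Then $\bar M$ has no real eigenvector, so $f(\phi)-\phi$ stays in $(m\pi,(m+1)\pi)$. Hence $[u,\bar Mu]$ has the sign $(-1)^m$ for all $u\neq0$. The quadratic form
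\[
B_\la(u)=[u,\bar Gu]=[u,\bar Mu]/(1-\la)
\]
is therefore definite, with sign $(-1)^m$ if $\la<1$ and $(-1)^{m+1}$ if $\la>1$.

By lemma \ref{rotation}, as $\la$ decreases from $1$, the function $\rho$ reaches the values $(m+\frac14)\pi$ for $m=2,\dots,\lceil (N+k)/2\rceil-1$. As $\la$ increases from $1$, it reaches them for $m=2,\dots,\lceil N/2\rceil-1$. On each side take the first point at which each value is reached. We obtain $g+1$ points $\la_0<\dots<\la_g$ at which $B_\la$ is definite, \emph{with alternating signs}. At these points $M_0(\la)$ has only one real eigenvalue.

\emph{Step 2: irreducibility.} By theorem \ref{lax} and its proof, a reducible $P$ has $k=0$ and a monomial root. All roots equal $1$ at $\la=1$, so this root is $\la^{N/2}$ or $1$. In the first case it differs from the root given by lemma \ref{cone}, which has order zero at $\la=0$, so all three roots are real for $\la>0$. In the second case, by (\ref{orders}), the other two roots have sum $2\la^{N/2}$ and product $\la^N$, so they are again real. Both cases contradict step 1.

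\emph{Step 3: counting.} The function $\mu=(z-1)/(1-\la)$ acts on $\E$ as $G$, so it is holomorphic above $\C^*$. Replace $\A_1$ by $\Oc_1[\mu]$. This lowers the order of the discriminant by $6$. Now $\A_q=\Oc_q[\mu]$ for all $q\in\C^*$, the module $\E$ is still stable under these rings, and lemma \ref{genus} becomes
\begin{equation}\label{count}
\gamma+\sum_q\delta_q=g .
\end{equation}

The simple eigenvalue of lemma \ref{cone} defines an arc of real points of $\Gamma$. This arc is open and closed in the part of $\Gamma(\R)$ that lies over $(0,\infty)$. Call the interval $(\la_{j-1},\la_j)$ \emph{wide} if $\bar G$ has distinct real eigenvalues somewhere in it, and let $h$ be the number of wide intervals. Over a wide interval there is a real point not on the arc. Its component in $\Gamma(\R)$ cannot reach $\la_{j-1}$ or $\la_j$, since the only real points there belong to the arc. Hence $\Gamma(\R)$ has at least $h+1$ components, and Harnack's inequality gives $\gamma\ge h$.

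On an interval that is not wide, $B_\la$ is everywhere semidefinite, and its sign changes. So $B_q=0$ at some point $q$ of the interval, which means that $\bar G(q)$ is a scalar $\mu'$. If $\mu''$ is the simple eigenvalue of $G(q)$, then $(G(q)-\mu')(G(q)-\mu'')=0$. Therefore the function
\begin{equation}\label{extra}
(\mu-\mu')(\mu-\mu'')/(\la-q)
\end{equation}
preserves $\E\otimes\Oc_q$. It thus belongs to $\tilde\A_q$. It does not belong to $\A_q$, which has the basis $1,\mu,\mu^2$. So $\delta_q\ge1$ at $g-h$ different points, and (\ref{count}) gives $\gamma\le h$.

All these inequalities are consequently equalities. The genus is $h$, and there is exactly one oval over each wide interval. We have $\delta_q=1$ at the $g-h$ points just found, and $\delta_q=0$ at all other points, including $0$ and $\infty$. Where $\delta_q=1$, the ring $\tilde\A_q$ is spanned by $\A_q$ and (\ref{extra}), so it preserves $\E\otimes\Oc_q$. The spiral is therefore normal.

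\emph{Step 4: the divisor.} The function $B_\la(W_0)$ changes sign on each wide interval, so it vanishes at some point $q$ of it. As $W_0\ne0$, the covector $[W_0,\cdot\,]$ is a real eigencovector of $G(q)$. It annihilates $v(q)$ and $\Phi_0e_0$. Since $\delta_q=0$, the eigencovectors of $G(q)$ are the evaluations of sections of $\Nb$ at the points of $\Gamma$ above $q$. So $e_0$ vanishes at a real point above $q$ that is not on the arc, that is, at a point of the oval. By proposition \ref{bijection}, $\Nb$ has degree $h$, so $e_0$ has no other zeros.
\end{proof}

\subsection{The invariant tori}
We need one more lemma, proved in the appendix. Recall that a spiral satisfies (1) and (2) of definition \ref{def}.

\begin{lemma}\label{limit}
If a real closed spiral is a limit of convex spirals, then it is convex.
\end{lemma}

\begin{theorem}\label{main}
Let $\mathcal T$ be the shift map if $k\ge1$, and the pentagram map if $k=0$.
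\begin{enumerate}
\item Every nonempty level set of $P$ in $\Conv(N,k)$ is a disjoint union of at most four real analytic embedded tori. Their dimension is the genus $h\le g$ of $\Gamma$.
\item The map $\Nb$ identifies each torus with a connected component of the real part of $\Pic^h(\Gamma)$. The map $\mathcal T$ permutes the tori by translations, and $\mathcal T^2$ is a translation of each of them. In particular, every orbit of $\mathcal T$ in $\Conv(N,k)$ is quasi-periodic.
\item Exactly $2N+k-8-g$ of the coefficients of $P$ are functionally independent on $\Conv(N,k)$, and $h=g$ outside a proper analytic subset.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a convex spiral, with its curve $\Gamma$ and its marking. The points $Q,Q',R_m,S_m$ are real, because the lattices that define them are real, and none of them lies on an oval $O_j$. Let $\D=O_1\times\dots\times O_h$, regarded as a set of divisors.

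Every $D\in\D$ defines a regular class. Indeed, $D-E_x-Q'$ is a real divisor of degree $h-1$ whose degree on each of the $h$ ovals is odd. If its line bundle had a nonzero section, it would have a real one. A real meromorphic function has a divisor of even degree on each oval. The zero divisor of that section would therefore have a point on each of the $h$ ovals, which is impossible in degree $h-1$.

In particular $h^0(D)=1$, so the Abel map is an injective immersion of $\D$ into the real part of $\Pic^h(\Gamma)$. That real part is a manifold of dimension $h$. The image is open and compact, so it is a connected component, a coset of a real torus.

By proposition \ref{bijection}, each $D\in\D$ defines a spiral $p(D)$. It is real, because the sections involved can be chosen real. It depends analytically on $D$, because the spaces of sections have constant dimension. It is closed, because $z=1+(1-\la)\mu$ with $\mu$ holomorphic above $\la=1$. The set of $D$ for which $p(D)$ is convex is open, and it is closed by lemma \ref{limit}. It is nonempty by theorem \ref{Mcurve}, so it is all of $\D$. Conversely, by theorem \ref{Mcurve} and proposition \ref{bijection}, every convex spiral with this polynomial and this marking is $p(D)$ for a unique $D\in\D$.

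The map $D\mapsto p(D)$ is also an immersion. The functions $e_s/e_0$ and $e_{2s}/e_0$ on $\Gamma$ are read from an eigencovector of $M_0(\la)$. With locally analytic choices of lifts, they depend analytically on the seed. So they are stationary along any tangent vector to $\D$ along which $p(D)$ is stationary. Every point of $D$ is a simple pole of one of them, since $e_0,e_s,e_{2s}$ generate $\E$. Hence such a tangent vector is zero.

The level set thus consists of one embedded torus for each marking that occurs in it. This proves (1), and (2) follows from the discussion that led to (\ref{translation}).

For (3), note that $P=\det(z-1-(1-\la)G)$ vanishes to third order at $z=\la=1$. With $n=N-k$ this means
\[
I(1)=J(1)=3,\quad I'(1)=n,\quad J'(1)=2n,\quad J''(1)-I''(1)=n(n-1).
\]
Each of $I$ and $J$ has at least three consecutive coefficients, so these five linear conditions are independent. Hence $P$ maps $\Conv(N,k)$ analytically into an affine space of dimension $2N+k-8-g$. Since $\Conv(N,k)$ is connected, the rank of this map takes its maximal value $r$ outside a proper analytic subset. There the level sets have dimension $2N+k-8-r\ge g$. By (1) this dimension is $h\le g$. So $h=g$ and $r=2N+k-8-g$.
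\end{proof}

\begin{comment}
For $k=0$ we have $g=N-4$ if $N$ is odd and $g=N-5$ if $N$ is even. These are the dimensions found in \cite{OST2} for the tori that contain almost every convex polygon.
\end{comment}

As an example we recover three periodicities found by Schwartz \cite[\S7]{S2}. For the types $(4,1)$ and $(4,2)$ we have $g=0$, so the tori are points and $\Smap^2=\Id$. For the type $(5,1)$ we have $g=1$. Write $R=R_0+R_1$ and $S=S_0=S_1$, so that
\[
\dv z=2R-5S+Q',\qquad \dv\la=Q+R-Q'-2S .
\]
The function $(z-\la^2)/(1-\la)=\mu+1+\la$ has polar divisor $3S+Q'$ and vanishes on $2R$. Its divisor is therefore $2R-3S-Q'$. The three relations give $2(Q-Q')\sim S-Q'$ and $2S\sim2Q'$. By (\ref{translation}), $\Smap^8=\Id$ on $\Conv(5,1)$.

Finally, lemma \ref{cone} locates the center of a spiral. For $k\ge1$, Schwartz proved that a convex spiral converges inwards to a single point \cite[Theorem 1.3]{S2}. Since $H_{x,y}(1)=\Id$, the Lax equation shows that $G(1)$ is the same matrix for all shifts of the spiral. So $v(1)$ lies inside all the seed polygons. The limit point is therefore the eigenvector of $\sum_jU_j\otimes\ell_j$ for its largest real eigenvalue. It depends analytically on the seed, and its coordinates are algebraic of degree at most three over those of the seed. This extends the theorem of \cite{Gl} from polygons to spirals.

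\appendix
\section{Proofs}

\subsection{Proof of lemma \ref{ends}}
By lemma \ref{frames}, $\Lambda_{x+s'}=\Lambda_x$, and $\Lambda_{x+s}$ has codimension one in $\Lambda_x$, with quotient generated by $e_x$. So $\Lambda_x$ depends only on $m=i+2t$. Call it $\Lambda_m$. Clearly $Z\Lambda_m=\Lambda_{m+n}$, where $n=N-k>0$.

Write $e_i=e_{i,0}$. Relation (\ref{row}) has the form
\[
e_{i+3}=\alpha_ie_{i+2}+\la(\kappa_ie_i-\beta_ie_{i+1}),\qquad \alpha_i\kappa_i\ne0 .
\]
The equations
\[
r_i=\alpha_i-\la\sigma_{i+1},\qquad \theta_i=\kappa_i/r_i,\qquad \sigma_i=(\beta_i-\theta_{i+1})/r_i
\]
can be solved in $\C[[\la]]$ order by order, and $r_i$ and $\theta_i$ are units. They say that the elements $f_i=e_{i+2}-\la\sigma_ie_{i+1}+\la\theta_ie_i$ satisfy $f_{i+1}=r_if_i$.

Let $F$ be the line spanned by the $f_i$, and let $\Lambda^F=\C[[\la]]f_0$. The lattice $\Lambda_i$ has the basis $f_i,e_i,e_{i+1}$. Modulo $F$ we have $e_{i+2}=\la(\sigma_ie_{i+1}-\theta_ie_i)$. So the images $\bar\Lambda_m$ of the lattices satisfy $\bar\Lambda_{m+2}=\la\bar\Lambda_m$. It follows that $\Lambda^F=\bigcap_m\Lambda_m$, and hence $Z\Lambda^F=\Lambda^F$.

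The eigenvalue $z_0$ of $Z$ on $F$ is thus a unit. On the quotient by $F$, the operator $\la^{-n}Z^2$ is an automorphism of $\bar\Lambda_m$, so both eigenvalues of $Z$ there have order $n/2>0$. If $\chi$ is the characteristic polynomial of $Z$ on the quotient, then $\chi(z_0)$ is a unit. So $\chi(Z)/\chi(z_0)$ is a projection onto $F$ that commutes with $Z$ and preserves every $\Lambda_m$. Its kernel is the required $F'$.

For the statement at infinity put $\tilde e_{i,t}=\la^{-t}e_{-i-t,t}$. These elements satisfy (\ref{rel}) for the reflected family of points $p_{-i-t,t}$, with parameter $\la^{-1}$ and coefficients $(d,c,b,a)$. Also $\tilde e_{i+N,t+k}=\la^{-k}Z^{-1}\tilde e_{i,t}$. The argument above used only that the period increases $i+2t$ by a positive amount $n$, and now $n=N+2k$. The index $i+2t$ of the reflected point is $t-i$ in the original coordinates. \qed

\subsection{Proof of proposition \ref{bijection}}
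Write $\Lb_x=\Nb(-E_x+S_0+S_1)$, so that
\[
\Lb_x(-\la^*\infty)=\Nb(-E_x-Q').
\]

Start with a normal spiral. By (\ref{Ex}), the lattices of $\Lb_x$ at $0$ and $\infty$ are $\Lambda_x$ and $\Lambda^\infty_{x+2s}$. Hence $\la_*\Lb_x$ is the trivial bundle with basis $e_x,e_{x+s},e_{x+2s}$. Riemann--Roch gives $\deg\Lb_x=\gamma+2$, so $\deg\Nb=\gamma$. Also $\Lb_x(-\la^*\infty)$ has no sections, so $\Nb$ is regular. Then $H^0(\Nb(-E_x))$ is one-dimensional and is spanned by $e_x$. The fiber of $\E$ at $\la=1$ is $\C^3$, with $e_x\mapsto V_x$ and $Z\mapsto M$. So the spiral is recovered from its data as stated.

Conversely, take a marking and a regular $\Nb$. Each $H^0(\Nb(-E_x))$ is one-dimensional; let $\phi_x$ span it. By (\ref{divz}), $E_{x+\omega}=E_x+\dv z$, so we can arrange that $\phi_{x+\omega}=z\phi_x$.

Fix $x=(i,t)$ and put $m=i+2t$, $l=-i-t$, and $E_*=R(m+2)+S(l-2)-(t+1)Q'$. Then
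\[
\begin{array}{ll}
E_{i,t}+\dv\la=E_*+Q,\qquad & E_{i,t+1}=E_*+S_l,\\[2pt]
E_{i+1,t+1}=E_*+R_m, & E_{i+2,t}=E_*+Q'.
\end{array}
\]
So $\la\phi_{i,t},\ \phi_{i,t+1},\ \phi_{i+1,t+1},\ \phi_{i+2,t}$ are sections of $\Nb(-E_*)$ that vanish at the four distinct points $Q,S_l,R_m,Q'$ respectively. Adding any two of these points to $E_*$ gives a divisor equivalent to some $E_y+Q'$. This is clear when one of the two is $Q'$. For the other pairs,
\[
\begin{gathered}
E_*+R_m+S_l=E_{i-1,t+2}+Q',\qquad E_*+Q+R_m\sim E_{i-1,t+1}+Q',\\
E_*+Q+S_l\sim E_{i-2,t+1}+Q'.
\end{gathered}
\]
By regularity, $h^0(\Nb(-E_*))=2$ and the four sections are pairwise independent. Therefore the $\phi_x$ satisfy relations (\ref{rel}) with $a,b,c,d,\Delta$ nonzero and $\omega$-periodic.

The bundle $\Lb_x(-\la^*\infty)$ has no cohomology, so $\la_*\Lb_x$ is trivial. Its sections $\phi_{x+s}$ and $\phi_{x+2s}$ are independent by the previous paragraph, and both vanish at $R_m$. Its section $\phi_x$ does not vanish at $R_m$, because $E_x+R_m=E_{i-1,t+1}+Q'$. Hence $\phi_x,\phi_{x+s},\phi_{x+2s}$ form a basis of $\la_*\Lb_x$.

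Let $V_x$ be the image of $\phi_x$ in the fiber at $\la=1$, and let $M$ be multiplication by $z$ on this fiber. Then $\det M=1$ by (\ref{P}), and the conditions of definition \ref{def} hold. The map $e_x\mapsto\phi_x$ identifies $Z$ with $z$, and it identifies $\E,\Lambda_x,\Lambda_x^\infty$ with the corresponding modules of sections of $\Nb(-E_x)$. So the spiral is normal, and it has the given polynomial, marking and class. \qed

\subsection{Proof of lemma \ref{rotation}}
For small $\la$, the line $F$ of lemma \ref{ends} is the eigenline of the dominant eigenvalue of $M_0(\la)$. This eigenvalue is simple at $\la=0$, so $F$ is given by convergent series. By lemma \ref{cone} it is spanned by $v(\la)$. We identify the quotient plane with $F'$.

The lattice $\Lambda'_0$ has the basis $W_0,W_s$, and $\Lambda_1'$ has the basis $W_s,\la W_0$. Take coordinates in which $W_0=(1,0)$ and $W_s=(0,\sqrt\la)$. They are positively oriented, since $x_1=s$. With $m=i+2t$, the vector $W_x$ lies in $\Lambda'_m$ and not in $\Lambda'_{m+1}$. So $\la^{-m/2}W_x$ converges to a nonzero vector, which lies on the first axis if $m$ is even and on the second if $m$ is odd.

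A step $s$ changes the parity of $m$, so the corresponding angle tends to $\pi/2$. A step $s'$ preserves $m$. By (\ref{inv}) and lemma \ref{positive}, $W_{x+s}$ is a combination of $W_x$ and $W_{x+s'}$ with positive constant coefficients, and $\la^{-m/2}W_{x+s}\to0$. So the limits of $\la^{-m/2}W_x$ and $\la^{-m/2}W_{x+s'}$ point in opposite directions, and this angle tends to $\pi$. Altogether
\[
\Theta\to(N-k)\tfrac\pi2+k\pi=(N+k)\tfrac\pi2 .
\]

Since $\bar MW_0=W_\omega$ and $\bar MW_s=W_{\omega+s}$, the matrix $\la^{-(N-k)/2}\bar M$ converges to an invertible matrix that preserves the union of the axes. The limit of $f$ is thus an increasing map that sends $\frac\pi2\Z$ onto itself and sends $0$ to $\lim\Theta$. Its rotation number is $\lim\Theta$, and $\rho$ has the same limit.

As $\la\to\infty$ we use the second half of lemma \ref{ends}, in which $F$ is the dominant eigenline of $M_0(\la)^{-1}$. Take $W_0=(1,0)$ and $W_{-s}=(0,\pm\la^{-1/2})$, with the sign that makes the coordinates positively oriented. Now $\la^{-(i+t)/2}W_x$ converges to a nonzero vector on the axis determined by the parity of $t-i$. Both steps $s$ and $s'$ change this parity, so all $N$ angles tend to $\pi/2$. The matrix $\la^{-N/2}\bar M$ converges as before, and $\rho\to N\pi/2$. \qed

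\subsection{Proof of lemma \ref{limit}}
Lift the vertices of the convex seeds to unit vectors in their cones and pass to a subsequence. For a suitable orientation, the limits $A_j$ satisfy $\det(A_i,A_j,A_l)\ge0$ whenever $i,j,l$ are in cyclic order.

We claim that $\det(A_{j-1},A_j,A_{j+1})\ne0$. Put $x=x_{j-1}$ and $y=x_j$. The two sides at $A_j$ lie on the lines $p_xp_{x+s}$ and $p_yp_{y+s}$. The point $p_{x+2s}$ either equals $p_{y+s}$ or lies on the line through $p_{x+s}$ and $p_{y+s}$. If the two sides were collinear, then $p_x,p_{x+s},p_{x+2s}$ would be collinear, contrary to definition \ref{def}.

The planes through consecutive pairs $A_j,A_{j+1}$ support the cone generated by the $A_j$. By the claim, any three consecutive such planes are independent. So the cone contains no line, and each $A_j$ spans an extreme ray. No ray is repeated: if $A_m$ were a positive multiple of $A_j$ with $m\ne j$, then $m\neq j\pm1$ and $\det(A_{j-1},A_{j+1},A_m)<0$. The limit polygon is therefore strictly convex. The marked points lie on its closed sides, and they differ from the vertices by definition \ref{def}. \qed

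\end{document}
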